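\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\title{Prescribing scalar curvatures: a short proof\\ in the negative Yamabe case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a closed manifold of negative Yamabe invariant, Mayer and Zhu obtained from an
integral inequality a conformal metric with prescribed sign changing scalar curvature
$K$, and under flatness conditions a second one. We give a short proof of both
theorems by direct minimization. The analysis of minimizing sequences reduces to two
derivatives of a function of one real variable. The decisive energy estimate comes
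from testing with the maximum of the first solution and a bubble. Two of the original
hypotheses, invertibility of the conformal Laplacian and a further smallness of
$\sup K$, are not needed.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $(M,g_0)$ be a closed, connected Riemannian manifold of dimension $n\geq 3$ and
negative Yamabe invariant, normalized by $R_{g_0}\equiv-1$. For $K\in C^\infty(M)$,
the metric $u^{\frac4{n-2}}g_0$ has scalar curvature $K$ exactly when
\begin{equation}\label{eq}
L_{g_0}u=-c_n\Delta_{g_0}u-u=Ku^{p-1},\quad u>0,
\end{equation}
where $c_n=\frac{4(n-1)}{n-2}$ and $p=\frac{2n}{n-2}$.

Kazdan and Warner \cite{KW} solved \eqref{eq} for $K<0$ and showed that
\begin{equation}\label{mean}
\int_M K\,d\mu_{g_0}<0
\end{equation}
is necessary in general. As in \cite{MZ}, \emph{we assume \eqref{mean} throughout}.
For $K\leq0$ there is at most one solution, and solvability is characterized in
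\cite{Ou,R1}. For sign changing $K$ with a small positive part, existence is due to
Rauzy \cite{R1}, see also Aubin and Bismuth \cite{AB}. Second solutions were found by
Rauzy \cite{R2} and, in a perturbative regime, by Pistoia and Rom\'an \cite{PR}.

We work in the variational setting of Mayer and Zhu \cite{MZ}. For $u\in H^1(M)$ put
$$
r(u)=\int_M(c_n|\nabla u|^2-u^2)\,d\mu_{g_0},\qquad
k(u)=\int_MK|u|^p\,d\mu_{g_0},
$$
and write $\|u\|^2=\|\nabla u\|_2^2+\|u\|_2^2$. Among the smooth positive functions
with $\|u\|_p=1$, let $X$ consist of those with $r,k<0$ and $Y$ of those with $r,k>0$.
By \eqref{mean}, $X$ contains a constant. The functionals to be minimized are
$$
J=\frac{-k}{(-r)^{\frac n{n-2}}}\ \text{ on } X
\qquad\text{and}\qquad
I=\frac{r}{k^{\frac{n-2}n}}\ \text{ on } Y.
$$
An \emph{A-B-inequality} holds on a set of functions if, for some $A,B>0$ and all $u$
in that set,
\begin{equation}\label{AB}
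\|u\|^2\leq A\,r(u)+B\,|k(u)|^{\frac{n-2}n}.
\end{equation}
It is \emph{global} if the set is $H^1(M)$. Proposition 3.1 of \cite{MZ} gives explicit
conditions on $K$ under which this happens, and \cite{MZ2} studies the case where
\eqref{AB} fails. The two main theorems of \cite{MZ} are contained in the following.

\begin{thm}\label{thm1}
Assume an A-B-inequality on a non-empty sublevel $\{u\in X: J(u)\leq L\}$. Then $J$
attains its infimum over $X$, and a constant multiple $u_0$ of a minimizer solves
\eqref{eq}, with $r(u_0)=k(u_0)<0$.
\end{thm}

\begin{thm}\label{thm2}
Let $K$ change sign and assume a global A-B-inequality. Suppose that $K$ has a global
maximum point $a$ such that
\begin{enumerate}[label=(\roman*)]
\item $3\leq n\leq5$, or $g_0$ is conformally flat near $a$;
\item $\nabla^lK(a)=0$ for all integers $1\leq l\leq\frac{n-2}2$.
\end{enumerate}
Then $I$ attains its infimum over $Y$. Consequently \eqref{eq} has, besides $u_0$, a
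solution $u_1$ with $r(u_1)=k(u_1)>0$, which is a multiple of a minimizer of $I$.
\end{thm}

In \cite{MZ}, Theorem \ref{thm2} carries the additional hypotheses that $L_{g_0}$ is
invertible and that $\sup K\leq C(A,B)$. We use neither. For $n\leq9$ condition (i) can
be dropped as well, see Remark \ref{rem9}.

The proofs in \cite{MZ} rest on long time existence for two Yamabe type flows, on the
bubble decomposition of Palais--Smale sequences, and on bubbles built from the Green's
function. The other customary route for such problems, as in Tarantello \cite{Ta},
produces a Palais--Smale sequence on the Nehari manifold by Ekeland's principle and
then expands the energy of the sum of a solution and a bubble. Two observations
replace all of these steps.
\begin{enumerate}[label=\arabic*)]
\item If an arbitrary minimizing sequence splits as $u+v_j$ with
$v_j\rightharpoonup0$, then $u+\sqrt t\,v_j$ is a competitor for $t$ near $1$. The
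first and second derivatives in $t$ exclude any loss of compactness for $J$, and
identify the only possible loss for $I$ (Lemma \ref{split}).
\item For a bubble $\varphi$ we test with $\max(u_0,\varphi)$. Its values of $r$ and
$k$ are \emph{exactly} those of $u_0$ plus those of $\varphi$ minus those of
$\min(u_0,\varphi)$. Thus there are no interaction terms to expand, and the energy
gain is supplied by the Sobolev inequality for the minimum (Lemma \ref{glue}).
\end{enumerate}

Several ingredients are borrowed. The functionals, the threshold in Proposition
\ref{below} and the device of adding a constant in Lemma \ref{coercive} come from
\cite{MZ}, although no result of that paper is used. Minimizing on two parts of the
Nehari manifold is classical, see \cite{AT,Ou,Ta}. Compactness below a threshold goes
back to Aubin \cite{Au2} and to Brezis and Nirenberg \cite{BN1}, and 1) is in the spirit
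of the subadditivity arguments of Lions \cite{Li}. That a positive background lowers
the energy of a bubble is known from \cite{BN2,Ta}, where sums are used, and Brezis
and Coron \cite{BC} inserted a bubble into a harmonic map by cutting and pasting. The
identity for maximum and minimum is standard, but we know of no earlier use of it for
this estimate.

\section{Preliminaries}\label{prelim}
We abbreviate
$$
m=\frac{n-2}2,\qquad q=\frac p2=\frac{m+1}m,
$$
so that $mp=n=2(m+1)$. The letters $c,C$ denote positive constants independent of the
parameters $j$ and $\lambda$ below. Besides the Sobolev and Rellich embeddings we quote
three classical facts.
\begin{enumerate}[label=(F\arabic*)]
\item \emph{Sharp Sobolev inequality} \cite{Au1,Tal}. The best constant $S$ in
$S\|f\|_p^2\leq c_n\|\nabla f\|_2^2$ on $\R^n$ is attained by $(1+|x|^2)^{-m}$. For
every $\theta>0$ there is $C_\theta$ with
$(S-\theta)\|v\|_p^2\leq c_n\|\nabla v\|_2^2+C_\theta\|v\|_2^2$ for all $v\in H^1(M)$.
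\item \emph{Brezis--Lieb lemma} \cite{BL}. If $f\in L^p$, and $f_j$ is bounded in $L^p$
and tends to $0$ a.e., then $|f+f_j|^p-|f|^p-|f_j|^p\to0$ in $L^1$.
\item \emph{Regularity} \cite{Tr,BK}, with the strong maximum principle. A non-zero weak
solution $0\leq u\in H^1(M)$ of $L_{g_0}u=Ku^{p-1}$ is smooth and positive.
\end{enumerate}

To treat $J$ and $I$ together, consider the open cones
$\cC_\pm=\{u\in H^1(M):\pm r(u)>0,\ \pm k(u)>0\}$ and on them the scaling invariant
energy
$$
E=r\,\Big(\frac rk\Big)^m,\qquad e_\pm=\inf_{\cC_\pm}E.
$$
Call $u$ \emph{balanced} if $r(u)=k(u)$. Each $u\in\cC_\pm$ becomes balanced after
multiplication by $(r(u)/k(u))^{m/2}$, and $E=r=k$ on balanced elements of $\cC_\pm$.

Now $E=-J^{-m}$ on $X$ and $E=I^{n/2}$ on $Y$, which are increasing functions of $J$
and $I$. Moreover $r$ and $k$ agree on $u$ and $|u|$, and $|u|$ is an $H^1$-limit of
smooth positive functions. Hence $e_-=\inf_XE$ and $e_+=\inf_YE$.

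\begin{lemma}\label{EL}
If $u\in\cC_\pm$ satisfies $r(u)=k(u)=e_\pm$, then $|u|$ is a smooth solution of
\eqref{eq}, and $|u|/\|u\|_p$ minimizes $I$ on $Y$, respectively $J$ on $X$.
\end{lemma}
\begin{proof}
We may assume $u\geq0$. Since $u$ is balanced and minimizes $E$ on an open set,
$$
0=\partial E(u)=(m+1)\,\partial r(u)-m\,\partial k(u)=n\,(L_{g_0}u-Ku^{p-1}).
$$
By (F3), $u$ is smooth and positive, so $u/\|u\|_p$ lies in $Y$, respectively $X$.
\end{proof}

\begin{lemma}\label{split}
Let $e\in\{e_-,e_+\}$ be finite and non-zero, and let $(u_j)$ be a bounded sequence in
$H^1(M)$ with $r(u_j)=k(u_j)\to e$. Then, along a subsequence, $u_j=u+v_j$ with
$v_j\rightharpoonup0$, and for some $\rho\geq0$
$$
\lim r(v_j)=\lim k(v_j)=\rho,\qquad r(u)=k(u)=e-\rho.
$$
Moreover, either $\rho=0$ or $0<e\leq\rho$.
\end{lemma}
\begin{proof}
Pass to a subsequence such that $v_j=u_j-u\to0$ weakly in $H^1$, strongly in $L^2$ and
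a.e., and such that $r(v_j)\to\rho$ and $k(v_j)\to s$. Then
$\rho=\lim c_n\|\nabla v_j\|_2^2\geq0$. For fixed $t>0$, weak convergence and (F2) give
$$
r(u+\sqrt t\,v_j)\to r(u)+t\rho,\qquad k(u+\sqrt t\,v_j)\to k(u)+t^qs.
$$
The case $t=1$ shows $r(u)=e-\rho$ and $k(u)=e-s$. So the two limits are $e\alpha(t)$
and $e\beta(t)$, where
$$
\alpha(t)=1+(t-1)\frac\rho e,\qquad\beta(t)=1+(t^q-1)\frac se.
$$
For $t$ near $1$ we have $\alpha,\beta>0$. Thus for large $j$ the function
$u+\sqrt t\,v_j$ lies in the cone on which $\inf E=e$, and in the limit
$e\,\alpha^{m+1}\beta^{-m}\geq e$. For either sign of $e$ this says that
$$
\phi(t)=e\,\big(\alpha(t)^q-\beta(t)\big)\geq0\quad\text{for $t$ near }1.
$$
Since $\phi(1)=0$, we obtain
$$
0=\phi'(1)=q(\rho-s),\qquad
0\leq\phi''(1)=q(q-1)\Big(\frac{\rho^2}e-s\Big).
$$
Hence $s=\rho$, and either $\rho=0$ or $\rho/e\geq1$.
\end{proof}

\section{Existence}
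\subsection{The A-B-inequality}
We record one consequence of the inequality for each cone.

\begin{lemma}\label{bounds}
If \eqref{AB} holds on a non-empty sublevel $\{J\leq L\}\subset X$, then on this
sublevel $\|u\|\leq C$ and $c\leq-r(u),\,-k(u)\leq C$.
\end{lemma}
\begin{proof}
From $r(u)<0$ and $\|u\|_p=1$ we get $c_n\|\nabla u\|_2^2<\|u\|_2^2\leq C$, which gives
all the upper bounds. By the Sobolev inequality and \eqref{AB},
$c\leq\|u\|^2\leq B|k(u)|^{2/p}$. Finally $|r(u)|^q\geq|k(u)|/L$.
\end{proof}

\begin{lemma}\label{coercive}
If \eqref{AB} holds globally, then $\|u\|^2\leq A\,r(u)$ whenever $k(u)\geq0$.
\end{lemma}
\begin{proof}
We may assume $u\geq0$. By \eqref{mean}, $k(u+t)<0$ for large constants $t$, so
$k(u+t)=0$ for some $t\geq0$. Adding $t$ leaves $\nabla u$ unchanged and does not
decrease $\|u\|_2$. Therefore
$$
\|u\|^2\leq\|u+t\|^2\leq A\,r(u+t)\leq A\,r(u).\qedhere
$$
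\end{proof}

\subsection{Solvability by Minimization}
\begin{proof}[Proof of Theorem \ref{thm1}]
The sublevel is non-empty, so it contains a minimizing sequence for $J$, and hence for
$E$ on $\cC_-$. By Lemma \ref{bounds} we have $-\infty<e_-<0$, and the sequence stays
bounded in $H^1$ when its terms are rescaled to be balanced. Apply Lemma \ref{split}
with $e=e_-$. As $e<0$, necessarily $\rho=0$, so the weak limit satisfies
$r(u)=k(u)=e_-$. Lemma \ref{EL} gives the claim with $u_0=|u|$.
\end{proof}

\section{Non Uniqueness}
From now on the hypotheses of Theorem \ref{thm2} are in force. In particular Theorem
\ref{thm1} applies, and its proof provides a smooth $u_0>0$ with
$r(u_0)=k(u_0)=e_-<0$. The energy of a bubble at $a$ will be
$$
e_\infty=S^{m+1}K(a)^{-m}.
$$

\subsection{Bubbles and Estimates}
Let $\delta$ be the positive multiple of $(1+|x|^2)^{-m}$ for which
\begin{equation}\label{delta}
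c_n\int_{\R^n}|\nabla\delta|^2dx=K(a)\int_{\R^n}\delta^p\,dx.
\end{equation}
By (F1) the common value $V$ satisfies $V=S\,(V/K(a))^{2/p}$, that is, $V=e_\infty$.
Both integrals are the same for $\delta_\lambda(x)=\lambda^m\delta(\lambda x)$.

Choose a conformal metric $g=\psi^{\frac4{n-2}}g_0$ on $M$, namely $g=g_0$ if $n\leq5$,
and $g$ flat near $a$ if $n\geq6$. In $g$-normal coordinates $x$ at $a$ write
$d\mu_g=h\,dx$, and put $\gamma=m+\frac14$, so that $m<\gamma<n-2$. Then near $a$
\begin{equation}\label{flat}
|h-1|+|x|^2|R_g|+|K-K(a)|\leq C|x|^\gamma.
\end{equation}
Indeed, the first two terms vanish if $n\geq6$. If $n\leq5$, they are $O(|x|^2)$ and
$\gamma<2$. The third term is $O(|x|^{\lfloor m\rfloor+1})$ by (ii), and
$\lfloor m\rfloor+1>\gamma$.

Fix a smooth radial cut-off function $0\leq\eta\leq1$, equal to $1$ near $0$ and
supported in a coordinate ball on which $K>0$ and \eqref{flat} holds. Define
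$$
\varphi_\lambda=\psi\,\eta\,\delta_\lambda\in C^\infty(M).
$$

\begin{lemma}\label{bubble}
As $\lambda\to\infty$, both $r(\varphi_\lambda)$ and $k(\varphi_\lambda)$ equal
$e_\infty+o(\lambda^{-m})$.
\end{lemma}
\begin{proof}
By Gauss' lemma, the gradient of a radial function has the same length in $g$ as in the
Euclidean metric. Conformal covariance of $L_{g_0}$ and \eqref{delta} therefore give
\begin{align*}
r(\varphi_\lambda)-e_\infty&=\int_{\R^n}\Big(c_nh|\nabla(\eta\delta_\lambda)|^2
-c_n|\nabla\delta_\lambda|^2+hR_g\eta^2\delta_\lambda^2\Big)dx,\\
k(\varphi_\lambda)-e_\infty&=\int_{\R^n}\big(hK\eta^p-K(a)\big)\delta_\lambda^p\,dx.
\end{align*}
Both integrands are bounded in absolute value by
$$
C|x|^\gamma\big(|\nabla\delta_\lambda|^2+|x|^{-2}\delta_\lambda^2+\delta_\lambda^p\big).
$$
On a ball around $0$ where $\eta\equiv1$ this follows from \eqref{flat}. Outside that
ball it holds because $|x|\geq c$ and $\eta$ has compact support. For $\lambda=1$ the
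majorant is integrable, since it is $O(|x|^{\gamma+2-2n})$ at infinity and
$\gamma<n-2$. By scaling, its integral is a constant times
$\lambda^{-\gamma}=o(\lambda^{-m})$.
\end{proof}

\begin{remark}\label{rem9}
Conditions (i) and (ii) enter only through \eqref{flat}. On any manifold, conformal
normal coordinates \cite[Theorem 5.1]{LP} provide a conformal metric $g$ with
$h=1+O(|x|^5)$ and $R_g=O(|x|^2)$. For $n\leq9$ we have $\gamma<4$, so with this $g$
condition (ii) alone implies \eqref{flat}. Thus (i) is not needed for $n\leq9$.
\end{remark}

\subsection{Inserting a Bubble}
\begin{lemma}\label{glue}
Let $u>0$ be smooth and $z_\lambda=\max(u,\varphi_\lambda)$. There are $\kappa>0$ and
numbers $0<\omega_\lambda\to0$ such that, for large $\lambda$,
$$
r(z_\lambda)\leq r(u)+e_\infty-\kappa\,\omega_\lambda,\qquad
k(z_\lambda)=k(u)+e_\infty+o(\omega_\lambda).
$$
\end{lemma}
\begin{proof}
Let $w_\lambda=\min(u,\varphi_\lambda)$ and $\omega_\lambda=\|w_\lambda\|_p^2$. At almost
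every point $z_\lambda$ and $w_\lambda$ coincide, together with their gradients, with
$u$ and $\varphi_\lambda$ in some order. Hence
\begin{equation}\label{lattice}
\begin{split}
r(z_\lambda)&=r(u)+r(\varphi_\lambda)-r(w_\lambda),\\
k(z_\lambda)&=k(u)+k(\varphi_\lambda)-k(w_\lambda).
\end{split}
\end{equation}
Since $0\leq w_\lambda\leq u$ and $\varphi_\lambda\to0$ on $M\setminus\{a\}$, dominated
convergence gives $\omega_\lambda\to0$. On the ball $|x|\leq\lambda^{-1/2}$ we have
$\lambda/(1+\lambda^2|x|^2)\geq\frac12$ for $\lambda\geq1$. So for large $\lambda$ we
have $w_\lambda\geq c$ on this ball, and
$$
\omega_\lambda\geq c\,(\lambda^{-n/2})^{2/p}=c\,\lambda^{-m}.
$$
The errors in Lemma \ref{bubble} are therefore $o(\omega_\lambda)$.

As $K>0$ on the support of $w_\lambda$, we have
$0\leq k(w_\lambda)\leq K(a)\,\omega_\lambda^q=o(\omega_\lambda)$. By Lemma
\ref{coercive} and the Sobolev inequality,
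$r(w_\lambda)\geq\|w_\lambda\|^2/A\geq c\,\omega_\lambda$. Inserting these estimates in
\eqref{lattice} proves the lemma.
\end{proof}

\subsection{Compactness and Existence}
\begin{proposition}\label{below}
The cone $\cC_+$ is non-empty and $e_+<e_-+e_\infty$.
\end{proposition}
\begin{proof}
We first show that $\bar e=e_-+e_\infty$ is positive. Define $\tau>0$ by
$\tau^p|e_-|=e_\infty$ and apply Lemma \ref{glue} to $u=\tau u_0$. Then
$k(z_\lambda)\to0$, so \eqref{AB} yields
$$
0<\|\tau u_0\|_2^2\leq\|z_\lambda\|^2\leq A\,(e_\infty-\tau^2|e_-|)+o(1).
$$
Thus $\tau^2|e_-|<e_\infty=\tau^p|e_-|$. This forces $\tau>1$, which means $\bar e>0$.

Now apply Lemma \ref{glue} to $u=u_0$. For large $\lambda$ we have $k(z_\lambda)>0$, so
$z_\lambda\in\cC_+$ by Lemma \ref{coercive}, and
$$
e_+\leq E(z_\lambda)\leq
\frac{(\bar e-\kappa\,\omega_\lambda)^{m+1}}{(\bar e+o(\omega_\lambda))^m}
=\bar e-(m+1)\kappa\,\omega_\lambda+o(\omega_\lambda)<\bar e.\qedhere
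$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $(u_j)\subset\cC_+$ be a balanced minimizing sequence for $E$. By Lemma
\ref{coercive},
$$
\|u_j\|^2\leq A\,r(u_j)=A\,k(u_j)\leq C\|u_j\|^p.
$$
As $r(u_j)\to e_+$, the sequence is bounded. As $p>2$, also $\|u_j\|\geq c$, whence
$e_+>0$. So Lemma \ref{split} applies with $e=e_+$. If $\rho=0$, then Lemma \ref{EL}
shows that $u_1=|u|$ has the required properties.

Suppose instead that $\rho\geq e_+$. Since $v_j\to0$ in $L^2$, (F1) gives
$$
\rho=\lim k(v_j)\leq K(a)\limsup\|v_j\|_p^p\leq K(a)\,(\rho/S)^q,
$$
that is, $\rho\geq e_\infty$. On the other hand $r(u)=k(u)=e_+-\rho\leq0$. Either this
number is zero, or $u\in\cC_-$ and it equals $E(u)$. In both cases $e_+-\rho\geq e_-$.
Adding the two inequalities gives $e_+\geq e_-+e_\infty$, which contradicts Proposition
\ref{below}.
\end{proof}

\end{document}
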